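\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
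\newcommand{\Vir}{\mathfrak{Vir}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Vector fields and minimal models]{Homology of vector fields on curves with coefficients in simple Virasoro modules at $(p,q)$-central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fa$ be the Lie algebra of algebraic vector fields on a punctured projective curve, and let $N$ be a tensor product of simple highest-weight Virasoro modules of central charge $c_{p,q}$, one for each puncture. For minimal model modules, $H_0(\fa,N)$ is dual to the space of conformal blocks. We determine the higher homology, a problem which goes back to Feigin and Fuchs: in every genus, $H_*(\fa,N)\cong H_0(\fa,N)\otimes H_*(\fa,\CC)$. This is the Virasoro counterpart of a theorem of Teleman on affine Lie algebras. We then allow arbitrary highest weights. If one factor of $N$ belongs to the minimal model, the homology obeys a Borel--Weil--Bott rule. If none does and the genus is at least $2$, we compute all Betti numbers in positive degrees. The proofs replace simple modules by Kac modules and use the rigidity theorem of McRae and Sopin.
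\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Virasoro algebra $\Vir$ centrally extends the Lie algebra of vector fields on a formal punctured disk, and for this reason its modules can be attached to points of algebraic curves. Let $X$ be a smooth projective curve, and place a $\Vir$-module of a fixed central charge at each point of a finite set $S\subset X$. Then $\fa=\Vect(X\setminus S)$ acts on the tensor product $N$ of these modules, and the coinvariants $N_\fa=H_0(\fa,N)$ are dual to the conformal blocks of two-dimensional conformal field theory. For the minimal models of \cite{BPZ}, these spaces are finite dimensional, and their dimensions are determined by the fusion rules \cite{BFM, DGT}.

Much less is known about $H_k(\fa,N)$ for $k>0$. The analogous question for integrable modules of affine Lie algebras was answered by Teleman \cite{Te1, Te2, Te3}, using Hodge theory and the geometry of loop groups. For the Virasoro algebra there is no such complex group, and most minimal models are not unitary. The problem here goes back to Feigin and Fuchs \cite{FF2} and to Feigin's address \cite{Fe}. In \cite{FF2}, the homology with coefficients in simple highest-weight modules is computed for two Lie algebras of vector fields on the line: those with trivial $3$-jet at one point, and those with trivial $1$-jets at two points. See \cite{FFr} for related results in degree zero.

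On a general curve even trivial coefficients are difficult. Following Kawazumi's work on holomorphic vector fields \cite{Ka}, Hennion and Kapranov proved a conjecture of Feigin which identifies $H^*(\fa,\CC)$ with the cohomology of the space of continuous maps from $X\setminus S$ to the $3$-sphere \cite[Theorem 6.3.2]{HK}. Thus if $X$ is connected of genus $g$ and $|S|=n\geq 1$, then
\begin{equation}\label{eqn:HK}
H^*(\fa,\CC)\cong\CC[u_1,\ldots,u_{2g+n-1}]\otimes\Lambda[\omega],\qquad\deg u_i=2,\quad\deg\omega=3.
\end{equation}
This is the case of the trivial minimal model, at central charge $0$. We know of no computation for a non-trivial minimal model in positive genus. In the language of \cite[Section 4.8]{BD}, the groups $H_*(\fa,N)$ are attached to the universal Virasoro vertex operator algebra, which is not rational. They differ from the chiral homology groups of its simple quotient considered in \cite{EH}.

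In this paper, we solve the problem for all minimal models and all curves, and we also treat the simple modules which lie outside the minimal model. Fix relatively prime $p,q\geq 2$, let $c=c_{p,q}=1-\frac{6(p-q)^2}{pq}$, and let $\cL_h$ be the simple highest-weight module of central charge $c$ and conformal weight $h$. With $h_{r,s}$ as in \eqref{eqn:hrs} below, call $h$ a \emph{bulk} weight if
\begin{equation}\label{eqn:bulk}
h=h_{r,\ell q+s},\qquad 0<r<p,\quad 0<s<q,\quad\ell\geq 0.
\end{equation}
In this case put $\ell(h)=\ell$, and put $\bar h=h_{r,s}$ for even $\ell$ and $\bar h=h_{r,q-s}$ for odd $\ell$. A bulk weight is \emph{minimal} if $\ell(h)=0$. The modules of the minimal model are the $\cL_h$ with $h$ minimal.

\begin{Theorem}\label{thm:main}
Let $X$ be a connected smooth projective complex curve of genus $g$, let $S\subset X$ consist of $n\geq 1$ points, and set $\fa=\Vect(X\setminus S)$ and $N=\bigotimes_{x\in S}\cL_{h_x}$, where $h_x\in\CC$. If all $h_x$ are bulk weights, set $\bar N=\bigotimes_x\cL_{\bar h_x}$, $\ell=\sum_x\ell(h_x)$, and $b=\dim\bar N_\fa$.
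\begin{enumerate}
\item (Theorem \ref{thm:minimal}) If all $h_x$ are minimal, then the projection $N\to N_\fa$ induces an isomorphism $H_*(\fa,N)\cong N_\fa\otimes H_*(\fa,\CC)$. Hence
\[
\sum_{k\geq 0}\dim H_k(\fa,N)\,v^k=\frac{b\,(1+v^3)}{(1-v^2)^{2g+n-1}}.
\]
\item (Theorem \ref{thm:BWB}) Suppose at least one $h_x$ is minimal. If all $h_x$ are bulk weights, then $H_k(\fa,N)\cong H_{k-\ell}(\fa,\bar N)$ for all $k$. Otherwise $H_*(\fa,N)=0$.

\item (Theorem \ref{thm:nonminimal}) Suppose no $h_x$ is minimal, $g\geq 2$, and $k\geq 1$. Then $H_k(\fa,N)=0$ unless all $h_x$ are bulk weights. If they are and $n=1$, then $H_k(\fa,N)\cong H_{k+\ell}(\fa,\bar N)$. If they are and $n\geq 2$, then $\dim H_k(\fa,N)$ is the coefficient of $v^k$ in
\[
\frac{b\,(1+v^3)}{(1-v^2)^{2g}}\bigg(\frac{v^\ell}{(1-v^2)^{n-1}}+\sum_{d\geq 0}\mu_d\,(v^d+v^{-d-1})\bigg).
\]
Here $\mu_d$ is the multiplicity of the simple $\mathfrak{sl}_2$-module of dimension $d+1$ in the tensor product of the simple $\mathfrak{sl}_2$-modules of dimensions $\ell(h_x)$, $x\in S$.
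\end{enumerate}
\end{Theorem}

For example, the vacuum module of the Ising model on a curve of genus $2$ has Betti numbers $10,0,40,10,100,\ldots$. In Corollary \ref{cor:jets}, we also treat vector fields with trivial $1$-jets at any number of points on any curve, with minimal model coefficients.

The main idea of the proof comes from the work of McRae and Sopin \cite{MS} on logarithmic minimal models. The modules of the minimal model are not rigid in the tensor category $\cO_c$ of \cite{CJORY}. However, each is a quotient of a Kac module $\cK_{r,s}$ \cite{MRR} which is rigid, so that tensoring with it is exact. In \cite{MS}, fusion products of simple modules are computed by applying such exact functors to resolutions by Kac modules. Here we use the same replacement to control higher homology.

Rigidity shows that a Kac module creates no higher homology in the relevant part of a three-point problem. What remains is the difference between $\cK_{r,s}$ and its simple quotient. We show that, when tested against minimal modules, this difference is measured exactly by the Virasoro cocycle. For this we combine the resolutions of Feigin and Fuchs with the Zamolodchikov--Yanagida formula for the norm of a singular vector. These two steps settle genus zero with at most three punctures. We then pass to all curves by degeneration, as Teleman did, using the sewing elements of \cite{TUY}. The homology of a nodal curve is too large for a semicontinuity argument, so we prove that the excess is torsion in the smoothing parameter. At each step we compare central charge $c$ with central charge $0$.

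The paper is organized as follows. Section \ref{sec:Vir} collects facts about Verma and Kac modules. Section \ref{sec:curves} proves finiteness of the homology and represents it by a complex of Virasoro modules. Sections \ref{sec:two} and \ref{sec:three} treat the sphere with two and three punctures. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:conclusion} lists some remaining questions.

\section{Representations of the Virasoro algebra}\label{sec:Vir}

The pair $(p,q)=(2,3)$ is allowed throughout. In that case $c=0$, and the only minimal weight is $0$, with $\cL_0=\CC$.

\subsection{Verma modules and Kac modules}

Let $\fw=\CC((z))\partial_z$ and $L_m=-z^{m+1}\partial_z$. Then $\Vir=\fw\oplus\CC C$ is the central extension defined by the Virasoro cocycle $(L_m,L_{m'})\mapsto\delta_{m+m',0}\frac{m^3-m}{12}$. Put
\[
\fw_k=z^{k+1}\CC[[z]]\partial_z\quad(k\geq -1),\qquad\fn_k=\bigoplus_{m\geq k}\CC L_{-m}\quad(k\geq 1).
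\]
A module is \emph{smooth} if each vector is killed by some $\fw_k$. We write $c(t)=13-6t-6t^{-1}$ and
\begin{equation}\label{eqn:hrs}
h_{r,s}(t)=\frac{r^2-1}{4}\,t-\frac{rs-1}{2}+\frac{s^2-1}{4}\,t^{-1},\qquad h_{r,s}=h_{r,s}(t_0),\quad t_0=\frac{q}{p},
\end{equation}
so that $c=c(t_0)$. Let $\cV_h$ be the Verma module with highest-weight vector $v_h$.

We use the following results of Feigin and Fuchs \cite{FF1}; see also \cite[Chapters 5 and 6]{IK} and \cite[Section 2.1]{MS}. For bulk weights, write $h\to h'$ if $\bar h'=\bar h$ and $\ell(h')=\ell(h)+1$.
\begin{itemize}
\item For each minimal weight $h_0$ and each $\ell\geq 1$, exactly two bulk weights satisfy $\bar h=h_0$ and $\ell(h)=\ell$. If one is $h_{r,\ell q+s}$, the other is $h_{p-r,\ell q+q-s}$.
\item If $h$ is a bulk weight, then the maximal submodule of $\cV_h$ is the sum of the two Verma submodules $\cV_{h'}$ with $h\to h'$. Their intersection is the maximal submodule of either one.
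\item If $h$ is not a bulk weight, then $\cL_h=\cV_h$, or else $\cL_h=\cV_h/\cV_{h'}$ where $h'$ is not a bulk weight.
\end{itemize}
So each $\cL_h$ has a resolution $P_\bullet(h)$ by sums of Verma modules. For bulk $h$, it has $P_0(h)=\cV_h$, and $P_k(h)$ for $k\geq 1$ is the sum of the two $\cV_{h'}$ with $\bar h'=\bar h$ and $\ell(h')=\ell(h)+k$. Every component of the differential is an inclusion up to sign. The eigenvalues of $L_0$ on $H_k(\fn_1,\cL_h)$ are the highest weights in $P_k(h)$, each with multiplicity one. In particular,
\begin{equation}\label{eqn:no_min}
\text{no minimal weight is an eigenvalue of $L_0$ on $H_k(\fn_1,\cL_h)$ for $k>0$.}
\end{equation}

For $h$ as in \eqref{eqn:bulk}, the Kac module $\cK_{r,\ell q+s}$ is the quotient of $\cV_h$ by its Verma submodule of weight $h+r(\ell q+s)$. By \cite[Section 2.3]{MS}, there is an exact sequence
\begin{equation}\label{eqn:Kac}
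0\longrightarrow\cL_{h^+}\longrightarrow\cK_{r,\ell q+s}\longrightarrow\cL_h\longrightarrow 0,\qquad h^+=h_{r,(\ell+2)q-s},
\end{equation}
and $h\to h^+$. Every non-minimal bulk weight has the form $h^+$. The module $\cK_{1,1}$ is the vacuum module, induced from $\fw_{-1}$.

Let $\cO_c$ be the category of finite-length modules whose composition factors are simple quotients of reducible Verma modules. It is a braided tensor category under the fusion product $\boxtimes$ \cite{CJORY}.

\begin{Theorem}[{\cite[Theorem 1.1(1)]{MS}}]\label{thm:MS}
For $0<r<p$ and $0<s<q$, the module $\cK_{r,s}$ is rigid in $\cO_c$. In particular, the functor $\cK_{r,s}\boxtimes\bullet$ is exact.
\end{Theorem}

\subsection{Singular vectors}

For $r,s\geq 1$, there is an element $\Sigma_{r,s}(t)=L_{-1}^{rs}+\cdots$ of $U(\fn_1)[t^{\pm 1}]$ which produces a singular vector of level $rs$ in the Verma module with parameters $(c(t),h_{r,s}(t))$; see \cite[Section 1.2]{Ya}. For $h$ as in \eqref{eqn:bulk}, the two inclusions $\cV_{h'}\subset\cV_h$ with $h\to h'$ are given by $\Sigma_{r',s'}(t_0)$ with
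\begin{equation}\label{eqn:labels}
(r',s')=(r,\ell q+s)\qquad\text{and}\qquad(r',s')=((\ell+1)p-r,q-s).
\end{equation}

We need two known formulas. Let $\alpha,\beta$ be the images of $L_{-1},L_{-2}$ in the commutative algebra $U(\fn_1/\fn_3)$, and let $Z_r=\{1-r,3-r,\ldots,r-1\}$. By a formula of Feigin and Fuchs \cite{FF2} (see also \cite{Ke}), the image of $\Sigma_{r,s}(t)$ in $\CC[\alpha,\beta]$ is
\begin{equation}\label{eqn:symbol}
\sigma_{r,s}=\prod_{a\in Z_r,\;b\in Z_s}\Big(\alpha-(at^{1/2}+bt^{-1/2})\beta^{1/2}\Big).
\end{equation}
The second formula was proposed in \cite{Za} and proved in \cite{Ya}. The Shapovalov norm of $\Sigma_{r,s}(t)v_h$ at $(c(t),h)$ is $R_{r,s}(t)(h-h_{r,s}(t))+O((h-h_{r,s}(t))^2)$, where
\begin{equation}\label{eqn:norm}
R_{r,s}(t)=2\prod(kt^{1/2}+lt^{-1/2}).
\end{equation}
The product is over $1-r\leq k\leq r$ and $1-s\leq l\leq s$, omitting $(k,l)=(0,0)$ and $(r,s)$.

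For $h\to h'$, fix the element $\Sigma=\Sigma_{r',s'}(t_0)$ which gives the inclusion. Let $\lambda_{h,h'}(\gamma,\delta)$ be the derivative at $\epsilon=0$ of the norm of $\Sigma v$ in the Verma module with parameters $(c+\epsilon\gamma,h+\epsilon\delta)$ and highest-weight vector $v$.

\begin{Lemma}\label{lem:transversal}
We have $\lambda_{h,h'}(0,1)\neq 0$. For fixed $h$, the two linear forms $\lambda_{h,h'}$ on $\CC^2$ are linearly independent.
\end{Lemma}
\begin{proof}
Since $t_0\neq\pm 1$, the parameter $t$ is a local coordinate for the central charge. Since $\Sigma v_h$ lies in the radical of the Shapovalov form, replacing $\Sigma$ by $\Sigma_{r',s'}(t)$ does not change the first derivative of the norm. So $\lambda_{h,h'}$ is $R_{r',s'}(t_0)$ times the differential of the function $h-h_{r',s'}(t)$.

A factor of \eqref{eqn:norm} vanishes at $t_0$ only if $|k|\geq p$ and $|l|\geq q$. This cannot happen for the labels \eqref{eqn:labels}, which proves the first assertion. Next,
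\[
4\,\frac{d}{dt}h_{r',s'}(t)=(r'-s'/t)(r'+s'/t)-1+t^{-2}.
\]
At $t_0$, the number $r'-s'/t$ takes opposite non-zero values on the two labels \eqref{eqn:labels}, while $r'+s'/t$ is positive. So the two derivatives differ.
\end{proof}

\subsection{Homology of nilpotent subalgebras}

The case $k=3$ of the next proposition is due to Feigin and Fuchs \cite{FF2}. We include a full proof.

\begin{Proposition}\label{prop:nilpotent}
If $h$ is minimal, then $H_i(\fn_k,\cL_h)$ is finite dimensional for all $i$ and $k$. If $h$ is not minimal, then $H_0(\fn_3,\cL_h)$ is infinite dimensional.
\end{Proposition}
\begin{proof}
The groups $H_*(\fn_3,\cL_h)$ are computed by the complex $P_\bullet(h)/\fn_3P_\bullet(h)$ of finite free $\CC[\alpha,\beta]$-modules. If $h$ is not a bulk weight, then $H_0$ is the quotient of $\CC[\alpha,\beta]$ by at most one non-constant polynomial, so it is infinite dimensional.

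By \eqref{eqn:symbol}, the zeros of $\sigma_{r,s}$ other than the origin are the points with $\beta\neq 0$ and $\sqrt{pq}\,\alpha/\sqrt{\beta}\in Z_{r,s}:=qZ_r+pZ_s$. For $h$ as in \eqref{eqn:bulk}, the common zeros of the two polynomials given by \eqref{eqn:labels} therefore correspond to
\[
Z(h)=Z_{r,\ell q+s}\cap Z_{(\ell+1)p-r,\,q-s}.
\]
An element of $Z(h)$ is $aq+bp=a'q+b'p$, where $a'=a+jp$ and $b=b'+jq$ for some $j\in\ZZ$. One of $p,q$ is odd, so comparing parities gives $j\equiv\ell+1\pmod 2$. Also $|jp|\leq(\ell+1)p-2$, and hence $|j|\leq\ell-1$. Thus $Z(h)$ is empty if $\ell=0$, and in general
\[
Z(h)\subset Z_{r,q-s}+pq\ZZ.
\]
If $\ell\geq 1$, then $j=\ell-1$ and any $a\in Z_r$, $b'\in Z_{q-s}$ give an element of $Z(h)$. This proves the second assertion.

The sets $Z_{r,q-s}$ and $Z_{p-r,s}$ are disjoint modulo $pq$. Indeed, a congruence between their elements would give $a\in Z_r$ and $a'\in Z_{p-r}$ with $p\mid a-a'$ and $|a-a'|\leq p-2$. Then $a=a'$, so $p$ is even, and in the same way $q$ is even. It follows that the two weights with given $\bar h$ and $\ell\geq 1$ have disjoint sets $Z(h)$.

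Now let $h$ be minimal. We have shown that every differential of $P_\bullet(h)/\fn_3P_\bullet(h)$ is non-zero at every point other than the origin. The terms have ranks $1,2,2,\ldots$, so the complex is exact away from the origin. Hence each $H_i(\fn_3,\cL_h)$ is finite dimensional. The cases $k=1,2$ follow from the Hochschild--Serre spectral sequence.

Suppose the claim holds for some $k\geq 3$. The graded space $H=H_i(\fn_{k+1},\cL_h)$ is a module for $\fn_1/\fn_{k+1}$, in which $L_{-k}$ is central. By Hochschild--Serre, $H/L_{-k}H$ embeds in $H_i(\fn_k,\cL_h)$, so $H$ is finitely generated over $\CC[L_{-k}]$. On the finite-dimensional module $H/(L_{-k}-1)H$, the commutator $[L_{-1},L_{1-k}]=(k-2)L_{-k}$ acts as a non-zero scalar. Taking traces shows that this module is zero. So $H$ is a torsion $\CC[L_{-k}]$-module and is finite dimensional.
\end{proof}

\section{Vector fields on curves}\label{sec:curves}

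\subsection{Modules attached to marked points}

For a finite set $Y$, let $\cC_c^Y$ be the category of smooth modules for $\Vir^{Y}$ on which each copy of $C$ acts by $c$. We omit $Y$ if it is a single point. This is a Grothendieck abelian category, and $\Ext$ groups are taken in it. A \emph{minimal module} in $\cC_c^Y$ is a product $\bigotimes_y\cL_{h_y}$ with all $h_y$ minimal.

For $k\geq 1$, let $Q_k\in\cC_c$ be induced from the trivial $\fw_k$-module, and let $Q_k^Y=\bigotimes_{y\in Y}Q_k$. Thus $\Hom(Q_k^Y,N)$ is the space of $\fw_k^Y$-invariants of $N$. Right multiplication by $L_0$ is an endomorphism $\mathsf h$ of $Q_1$, with $Q_1/(\mathsf h-h)Q_1=\cV_h$. A subscript $[h]$ will denote a generalized eigenspace.

A \emph{marked curve} $(X,S)$ is a smooth projective curve $X$, possibly disconnected, with a finite subset $S$ meeting every component and a formal coordinate at each point of $S$. Write $\fa_S=\Vect(X\setminus S)$, and let $\xi_x\in\fw$ be the expansion of $\xi\in\fa_S$ at $x$. The sum of the Virasoro cocycles at the points of $S$ is a coboundary on $\fa_S$. More precisely, $\fa_S$ acts on any $M\in\cC_c^S$ by
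\[
\xi\longmapsto\sum_{x\in S}\xi_x+c\,\nu(\xi),
\]
where $\nu(\xi)$ is a sum of residues of $\xi$ against a projective connection on $X$ \cite{BFM}. The identity $[\xi,fg\xi]+[f\xi,g\xi]=2f\xi(g)\xi$ shows that $\fa_S$ is perfect, also in families of smooth curves. So $\nu$ is unique. Changes of coordinate act projectively on highest-weight modules, so for these the homology does not depend on the coordinates.

We often use Shapiro's lemma in the following form. If a Lie algebra $\mathfrak g$ is the sum of subalgebras $\fa$ and $\fp$, then for an $\fa$-module $M$ and a $\fp$-module $E$,
\begin{equation}\label{eqn:Shapiro}
M\otimes\Ind_\fp^{\mathfrak g}E\cong\Ind_{\fa\cap\fp}^{\fa}(M\otimes E),\qquad H_*(\fa,M\otimes\Ind_\fp^{\mathfrak g}E)\cong H_*(\fa\cap\fp,M\otimes E).
\end{equation}
Here central elements are set equal to their scalar values. For instance, inserting $\cK_{1,1}$ at a new point does not change the homology. Inserting $Q_k$ at a new point replaces $\fa_S$ by the subalgebra of fields vanishing there to order $k+1$.

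\begin{Definition}
Let $M\in\cC_c^S$ be a minimal module. The triple $(X,S,M)$ is \emph{good} if the map $H_*(\fa_S,M)\to M_{\fa_S}\otimes H_*(\fa_S,\CC)$ is an isomorphism.
\end{Definition}

By the K\"unneth formula, disjoint unions of good triples are good.

\subsection{Finiteness and deformation invariance}

\begin{Proposition}\label{prop:finite}
Let $\cX$ be a flat projective family of smooth or nodal curves over a Noetherian $\CC$-algebra $R$. Let $S$ be a finite set of disjoint sections in the smooth locus, with formal coordinates, meeting every irreducible component of every fiber. Let $\mathcal T$ be an invertible sheaf of vertical vector fields which is closed under brackets and equals the relative tangent sheaf near $S$. Suppose $M\in\cC_c^S$ is minimal and $\fb=\Gamma(\cX\setminus S,\mathcal T)$ acts on $M\otimes R$ by Laurent expansions plus scalars. Then each $H_i(\fb,M\otimes R)$ is a finitely generated $R$-module.
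\end{Proposition}
\begin{proof}
Let $F_m=\Gamma(\cX,\mathcal T((m-1)S))$. Since $S$ is relatively ample, there is $k\geq 2$ such that $F_{k-1}$ is finite projective and $F_m/F_{m-1}\cong\bigoplus_{x\in S}RL_{-m}$ for all $m\geq k$. Filter $\fb$ by the $F_m$ for $m\geq k-1$ and by $0$ for smaller $m$. Filter $M$ by total level.

Then $\gr\fb$ contains the ideal $\fn_k^S\otimes R$, which acts on $\gr M\otimes R=M\otimes R$ in the standard way, and the quotient is $F_{k-1}$. By Proposition \ref{prop:nilpotent}, the K\"unneth formula, and Hochschild--Serre, each $H_i(\gr\fb,M\otimes R)$ is finitely generated. The filtration on chains is exhaustive and bounded below. So $\gr H_i(\fb,M\otimes R)$ is a subquotient of this module.
\end{proof}

\begin{Proposition}\label{prop:constant}
For connected $X$, whether $(X,S,M)$ is good depends only on the genus of $X$ and on $M$.
\end{Proposition}
\begin{proof}
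The moduli space of pointed curves is irreducible \cite{DM}. So it is enough to consider a family of marked curves over a connected smooth affine variety $\operatorname{Spec}R$. Let $\fa$ be the Lie algebra of vertical vector fields on the affine variety $\cX\setminus S$, and let $\rho$ be its action on $M\otimes R$.

A vector field $\partial$ on the base lifts to a vector field $\tilde\partial$ on $\cX\setminus S$. Near $x\in S$ we have $\tilde\partial=\partial+\eta_x$ with $\eta_x\in R((z))\partial_z$. Put $\nabla=\partial+\sum_x\eta_x$, acting on $M\otimes R$. Then $[\nabla,\rho(\xi)]-\rho([\tilde\partial,\xi])$ is a scalar. It vanishes on commutators by the Jacobi identity, so it is zero. Hence $\nabla$ and $\operatorname{ad}\tilde\partial$ act on the Chevalley--Eilenberg complex and satisfy the Leibniz rule over $\partial$.

A finitely generated $R$-module which has such an operator for every $\partial$ is projective. So the coinvariants $\BB=(M\otimes R)_\fa$ are projective, and the kernel $M'$ of $M\otimes R\to\BB$ is flat and commutes with base change. The modules $H_i(\fa,M')$ are finitely generated, by Proposition \ref{prop:finite} at central charges $c$ and $0$. They too are projective, and so they commute with base change. A fiber is good exactly when they all vanish at the corresponding point.
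\end{proof}

\subsection{Output complexes}

Let $(X,S)$ be a marked curve and $M\in\cC_c^S$. Let $Y$ be a further finite set of points with coordinates, and put $\fa=\fa_{S\cup Y}$. We call the points of $S$ \emph{inputs} and those of $Y$ \emph{outputs}.

The contravariant functor $N\mapsto(\Lambda^k\fa\otimes M\otimes N)^*$ on $\cC_c^Y$ is exact and turns direct sums into products. So it is represented by an injective object $\FF^k$. The Chevalley--Eilenberg differential makes these objects into a complex $\FF$, the \emph{output complex}. For any bounded complex $N$,
\begin{equation}\label{eqn:output}
\Ext^k(N,\FF)\cong H^k(\fa,(M\otimes N)^*)=H_k(\fa,M\otimes N)^*.
\end{equation}

Let $W=\CC[z,z^{-1}]\partial_z$ be the Witt algebra. With coordinates $z$ at $0$ and $z^{-1}$ at $\infty$, its element $L_m$ acts on $N\otimes N'$ by $L_m\otimes 1-1\otimes L_{-m}$.

\begin{Lemma}\label{lem:Ext}
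If $M\in\cC_c^Y$ is minimal, then $\Ext^*(N,M)\cong H^*(W^Y,(N\otimes M)^*)$.
\end{Lemma}
\begin{proof}
Take one copy of $\PP^1$ for each $y\in Y$, with an output at $0$ and the corresponding factor of $M$ as input at $\infty$. We must show $\FF\simeq M$. Since $\FF$ is the union of its subcomplexes of $\fw_k^Y$-invariants, \eqref{eqn:Shapiro} gives $H^i(\FF)=\varinjlim_kH_i(\fn_k^Y,M)^*$. Each $H_i(\fn_k^Y,M)$ is finite dimensional and lies in levels at least $ik$, and the transition maps preserve levels. So the limit is zero for $i>0$. For $i=0$ it is the contragredient of $M$, which is $M$.
\end{proof}

The tensor product over $\CC$ is an exact functor $\cC_0^Y\times\cC_c^Y\to\cC_c^Y$. So the algebra $\Ext^*_{\cC_0}(\CC,\CC)\cong H^*(W)$ acts on all $\Ext$ groups in $\cC_c$, compatibly with composition. The isomorphism \eqref{eqn:output} is the derived adjunction for the exact functor $M\otimes\bullet$. It therefore identifies the action of a class with the cup product by its restriction to $\fa$.

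By the Gelfand--Fuks theorem \cite{Fu}, which is the case $g=0$, $n=2$ of \eqref{eqn:HK},
\[
H^*(W)=\CC[u]\otimes\Lambda[\omega],\qquad\deg u=2,\quad\deg\omega=3.
\]
We take $u\in\Ext^2_{\cC_0}(\CC,\CC)$ to be the class of the Virasoro cocycle. Explicitly, let $V$ be the vacuum module of central charge $0$, with maximal submodule $I$, and let $\tilde V$ be the vacuum module over $\CC[\epsilon]/(\epsilon^2)$ of central charge $\epsilon$. Let $E$ be the preimage of $I$ in $\tilde V/\epsilon I$. Then $u$ is the class of $0\to\CC\to E\to V\to\CC\to 0$. The $E$-valued cochain $\xi\mapsto\xi\mathbf 1$ shows that, up to a universal sign, $u$ restricts to the Virasoro cocycle along any homomorphism $\fa\to\fw$. We write $u_x\in H^2(\fa)$ for its restriction at the point $x$.

\section{The sphere with two punctures}\label{sec:two}

\subsection{Extensions into minimal modules}

Dimensions of $\Ext$ groups in the Virasoro category $\cO$ were studied in \cite{BNW}. We need the module structure over $H^*(W)$.

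\begin{Theorem}\label{thm:two}
Let $h_0$ be a minimal weight.
\begin{enumerate}
\item $\Ext^*(\cL_h,\cL_{h_0})=0$ unless $h$ is a bulk weight with $\bar h=h_0$. In that case it is a free $H^*(W)$-module on one generator $\phi_h$ of degree $\ell(h)$.
\item If $\kappa\in\Ext^1(\cL_h,\cL_{h^+})$ is the class of \eqref{eqn:Kac}, then $\phi_{h^+}\circ\kappa$ is a non-zero multiple of $u\phi_h$.
\end{enumerate}
\end{Theorem}
\begin{proof}
For a highest-weight module $N$, put $E^*(N)=H^*(W,\CC L_0;(N\otimes\cL_{h_0})^*)$. For $(\gamma,\delta)\in\CC^2$, define a relative $2$-cocycle on $W$ by
\[
\tau_{\gamma,\delta}(L_m,L_{m'})=\delta_{m+m',0}\Big(2m\delta+\gamma\,\frac{m^3-m}{12}\Big).
\]
By Cartan's homotopy formula, only cochains of $L_0$-weight zero contribute to absolute cohomology. On these, contraction with $L_0$ is a surjection onto the relative cochains, and its kernel is also the relative cochains. With Lemma \ref{lem:Ext}, this gives an exact sequence
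\begin{equation}\label{eqn:Gysin}
\cdots\to E^{k-2}(N)\xrightarrow{\pm\tau_{0,1}}E^k(N)\to\Ext^k(N,\cL_{h_0})\to E^{k-1}(N)\xrightarrow{\pm\tau_{0,1}}E^{k+1}(N)\to\cdots.
\end{equation}

Let $N$ be $\cL_h$ or $\cK_{r,\ell q+s}$. Let $(P_\bullet,\partial)$ be $P_\bullet(h)$ in the first case and the two-term resolution by Verma modules in the second. Let $(P'_\bullet,\partial')$ be $P_\bullet(h_0)$. Then $E^*(N)$ is computed by the triple complex
\[
C^a(W,\CC L_0;(P_i\otimes P'_j)^*),\qquad D=d\pm\partial^*\pm\partial'^*.
\]
By \eqref{eqn:Shapiro}, the $W$-module $\cV_{k}\otimes\cV_{k'}$ is induced from the character $k-k'$ of $\CC L_0$. So the $d$-cohomology lies in $a=0$. It has a basis consisting of the Shapovalov forms $B_k$ on $\cV_k\otimes\cV_k$, where $k$ runs over the weights occurring in both $P_\bullet$ and $P'_\bullet$. Each $B_k$ is a $D$-cocycle, because $\partial$ and $\partial'$ map into the radical. Hence their classes $[k]$ form a basis of $E^*(N)$. There are no such $k$ unless $h$ is bulk and $\bar h=h_0$, and then $\deg[k]=2\ell(k)-\ell(h)$.

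We claim that for $\tau=\tau_{\gamma,\delta}$,
\begin{equation}\label{eqn:Chevalley}
\tau\cdot[k]=\sum_{k\to k'}\pm\lambda_{k,k'}(\gamma,\delta)\,[k'],
\end{equation}
where $k'$ runs over weights occurring in $P_\bullet$ and the signs do not depend on $(\gamma,\delta)$.

Identify the Verma module over $\CC[\epsilon]/(\epsilon^2)$ with parameters $(c+\epsilon\gamma,k+\epsilon\delta)$ with $\cV_k[\epsilon]$, using a PBW basis. Write the action of $L_m$ as $\rho_0(L_m)+\epsilon\rho_1(L_m)$ for $m\neq 0$, and set $\rho_1(L_0)=0$. The commutation relations say that $\rho_1$ is a relative $1$-cochain with values in $\operatorname{End}\cV_k$ and that $d\rho_1=\tau\cdot\mathrm{Id}$. So the cochain
\[
\eta(\xi)(a\otimes b)=B_k(\rho_1(\xi)a,b)
\]
satisfies $d\eta=\pm\tau B_k$ and $\partial'^*\eta=0$.

Let $B_k+\epsilon B'_k$ be the deformed Shapovalov form. Define $f(a\otimes b)=B'_k(\partial a,b)$ for $b\in\cV_k$, where $\partial a$ is projected to $\cV_k$. Take the coefficient of $\epsilon$ in the contravariance identity for the vectors $\partial a$ and $b$. Since $\partial a$ lies in the radical of $B_k$, we get
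\[
f\big(L_m\cdot(a\otimes b)\big)=-B_k(\rho_1(L_m)\partial a,b),
\]
that is, $df=\pm\partial^*\eta$. Thus $\tau B_k$ is $D$-cohomologous to $\pm\partial^*f\pm\partial'^*f$, a cocycle with $a=0$. The coefficient of $B_{k'}$ in such a cocycle is its value on $v_{k'}\otimes v_{k'}$. Only $\partial'^*f$ contributes, and its value is $\pm B'_k(\Sigma v_k,\Sigma v_k)=\pm\lambda_{k,k'}(\gamma,\delta)$. This proves \eqref{eqn:Chevalley}.

Take $N=\cL_h$. By \eqref{eqn:Chevalley} and Lemma \ref{lem:transversal}, the class $[h]$ generates $E^*(\cL_h)$ over $H^*(W,\CC L_0)$. The dimensions of $E^*(\cL_h)$ in degrees $\ell(h),\ell(h)+2,\ldots$ are $1,2,2,\ldots$. The case $c=h=0$ shows that $H^*(W,\CC L_0)$ has these same dimensions in degrees $0,2,\ldots$ and vanishes in odd degrees. So $E^*(\cL_h)$ is free on $[h]$. Multiplication by a relative cocycle representing $[h]$ maps the sequence \eqref{eqn:Gysin} for trivial coefficients to the one for $\cL_h$. The five lemma now proves (1).

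Take $N=\cK_{r,\ell q+s}$. Then $E^*(N)$ has basis $[h],[h']$ in degrees $\ell,\ell+2$, and $\tau_{0,1}[h]\neq 0$ by Lemma \ref{lem:transversal}. So $\Ext^{\ell+1}(N,\cL_{h_0})=0$ by \eqref{eqn:Gysin}. The long exact sequence for \eqref{eqn:Kac} then shows that $\phi_{h^+}\circ\kappa$ is a non-zero element of $\Ext^{\ell+2}(\cL_h,\cL_{h_0})=\CC u\phi_h$.
\end{proof}

\begin{Corollary}\label{cor:two}
All triples with $X=\PP^1$ and $|S|\leq 2$ are good. There are no non-split extensions between minimal modules in $\cC_c^Y$.
\end{Corollary}
\begin{proof}
The case $|S|=2$ is Theorem \ref{thm:two}(1) for minimal $h$. The last assertion follows from the K\"unneth formula, since $H^1(W)=0$.

For $S=\{\infty\}$, we have $H^*(\fa_S,\cL_{h_0}^*)=\Ext^*(\cK_{1,1},\cL_{h_0})$. By Theorem \ref{thm:two} and \eqref{eqn:Kac}, this is zero if $h_0\neq 0$. If $h_0=0$, it is the cyclic module $H^*(W)/(u)$, generated in degree $0$. The case $c=0$ shows that restriction identifies $H^*(W)/(u)$ with $H^*(\fa_S,\CC)$.
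\end{proof}

\subsection{Minimal complexes}

A \emph{minimal complex} is a bounded-below complex in $\cC_c^Y$ whose cohomology modules are finite direct sums of minimal modules. If $N$ is bounded, then $\Ext^k(N,P)$ depends only on a finite truncation of $P$. So a natural transformation between such functors, compatible with exact triangles, is an isomorphism on minimal complexes as soon as it is one on minimal modules. We refer to this argument as \emph{d\'evissage}.

A morphism $f$ in $D^b(\cC_c^Y)$ is a \emph{minimal equivalence} if $\Ext^*(f,M)$ is an isomorphism for all minimal modules $M$, and hence for all minimal complexes. By Lemma \ref{lem:Ext} and the K\"unneth formula, a tensor product of minimal equivalences at distinct points is again one.

By Theorem \ref{thm:two}(1), each $\phi_h:\cL_h\to\cL_{\bar h}[\ell(h)]$ is a minimal equivalence. Now let $h=h_{r,s}$ be minimal and let $P$ be a minimal complex. Theorem \ref{thm:two}(2) turns the long exact sequence for \eqref{eqn:Kac} into
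\begin{equation}\label{eqn:LES}
\cdots\to\Ext^{k-2}(\cL_h,P)\xrightarrow{u}\Ext^k(\cL_h,P)\to\Ext^k(\cK_{r,s},P)\to\Ext^{k-1}(\cL_h,P)\to\cdots.
\end{equation}
Moreover, $\Ext^a(Q_1,\cL_{h'})=H_a(\fn_1,\cL_{h'})^*$ for minimal $h'$. So \eqref{eqn:no_min} gives a natural isomorphism
\begin{equation}\label{eqn:multiplicity}
\Ext^k(Q_1,P)_{[h]}\cong\Hom(\cL_h,H^k(P)).
\end{equation}

\begin{Proposition}\label{prop:minimal_complex}
Suppose each input is a minimal module or some $Q_k$, and each component of $X$ has a minimal input. Then the output complex $\FF$ is minimal.
\end{Proposition}
\begin{proof}
Call a complex $P$ \emph{finite} if $\Ext^i(Q_k^Y,P)$ is finite dimensional for all $i$ and $k$. By \eqref{eqn:Shapiro} and Proposition \ref{prop:finite}, the complex $\FF$ is finite. Minimal modules are finite too, by Lemma \ref{lem:Ext} and Proposition \ref{prop:nilpotent}.

We first show that a module $P$ with finite-dimensional $\fw_k^Y$-invariants for all $k$ is a finite direct sum of minimal modules. Suppose $P\neq 0$. Lie's theorem, applied to the action of $\fw_0^Y$ on a non-zero space of invariants, gives a highest-weight vector. The submodule it generates has a finite-dimensional space of singular vectors, and one of maximal level generates a simple module $\bigotimes_y\cL_{h_y}$. The $\fw_3^Y$-invariants of this module are the graded dual of $\bigotimes_yH_0(\fn_3,\cL_{h_y})$. So all $h_y$ are minimal, by Proposition \ref{prop:nilpotent}.

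The same argument applies to every non-zero submodule. Hence the socle $P_0$ is a sum of minimal modules, and the sum is finite since the $\fw_1^Y$-invariants are finite dimensional. As $P_0$ is finite, $P/P_0$ again has finite-dimensional invariants. If it were non-zero, it would contain a minimal module, and this would lift to $P$ by Corollary \ref{cor:two}. So $P=P_0$.

Now suppose $H^j(\FF)$ is a finite sum of minimal modules for all $j<d$. Then $\tau_{<d}\FF$ is finite, and so is $\tau_{\geq d}\FF$. Thus $\Hom(Q_k^Y,H^d(\FF))=\Ext^d(Q_k^Y,\tau_{\geq d}\FF)$ is finite dimensional for all $k$. The previous paragraphs complete the induction on $d$.
\end{proof}

Suppose now that the input module $M$ is minimal, and put $\LL=H^0(\FF)$. Let $\FF_0$ be the output complex for the same curve at central charge $0$, with trivial inputs. Its cohomology modules are finite dimensional and trivial.

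There is a universal functional on $\Lambda^k\fa\otimes\FF_0^k$, and there is a universal invariant functional on $M\otimes\LL$. Their product defines a chain map
\[
\theta:\FF_0\otimes\LL\longrightarrow\FF.
\]
It commutes with cup products by cocycles of $\fa$. For $\alpha\in\Ext^k(N_0,\FF_0)=H^k(\fa,N_0^*)$ and $f\in\Hom(N,\LL)=((M\otimes N)_\fa)^*$, the definition gives
\begin{equation}\label{eqn:theta}
\theta\circ(\alpha\otimes f)=\alpha\cdot f\quad\text{in}\quad H^k(\fa,(M\otimes N_0\otimes N)^*).
\end{equation}

\begin{Proposition}\label{prop:theta}
The map $\theta$ is a quasi-isomorphism if and only if $(X,S\cup Y,M\otimes N)$ is good for every minimal module $N\in\cC_c^Y$.
\end{Proposition}
\begin{proof}
For minimal $N$, consider the map $\Ext^*(\CC,P)\otimes\Hom(N,\LL)\to\Ext^*(N,P\otimes\LL)$. It is an isomorphism for $P=\CC$ by Theorem \ref{thm:two} and the K\"unneth formula. By d\'evissage it is an isomorphism for $P=\FF_0$. So by \eqref{eqn:theta}, the triple is good exactly when $\Ext^*(N,\operatorname{Cone}\theta)=0$.

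The cone is a minimal complex, by Corollary \ref{cor:two}. If it is not acyclic, then its lowest cohomology module contains some minimal $N$, and $\Ext^*(N,\operatorname{Cone}\theta)\neq 0$.
\end{proof}

\section{Rigid Kac modules and the sphere with three punctures}\label{sec:three}

In this section $\fa=\Vect(\PP^1\setminus\{1,0,\infty\})$, with coordinates $z-1$, $z$, $z^{-1}$. Tensor factors are placed at $1,0,\infty$ in that order. Fix a Kac module $\cK=\cK_{r,s}$ with $0<r<p$ and $0<s<q$, and fix a minimal weight $h_0$. Let $R$ be the localization of $\CC[\mathsf h]$ at $\mathsf h=h_0$, and define
\[
T_k(N)=H_k(\fa,\cK\otimes N\otimes Q_1)\otimes_{\CC[\mathsf h]}R.
\]

\begin{Proposition}\label{prop:flat}
If $N$ is a minimal module, then $T_k(N)=0$ for all $k>0$.
\end{Proposition}
\begin{proof}
We begin with Verma modules. Since $\fw^{3}=\fa\oplus\fw_0^{3}$, the module $\cV_a\otimes\cV_b\otimes Q_1$ is free over $U(\fa)$, and its coinvariants are $\CC[\mathsf h]$. For $f\in\cV_a$ of weight $a'$, let $[f]\in\CC[\mathsf h]$ be the class of $f\otimes v_b\otimes 1$. The vector fields $z(z-1)^{1-m}\partial_z$ give, by induction on $m\geq 1$,
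\[
[L_{-m}f]=(-1)^m(a'+mb-\mathsf h)[f].
\]
So the resolution of $\cK$ by two Verma modules computes $T_*(\cV_b)$ as the homology of multiplication on $R$ by a polynomial $G(\mathsf h,b)$. Its part of highest total degree comes from $L_{-1}^{rs}$ and equals $(\mathsf h-b)^{rs}$. Therefore $T_k(\cV_b)=0$ for $k>0$, and $T_0(\cV_b)$ has finite length. Also $T_0(\cV_b)=0$ for all but finitely many $b$.

Next we show that $T_0$ is exact on $\cO_c$. Let $N\in\cO_c$, and let $N_3$ be a grading-restricted generalized module with contragredient $N_3'$. An invariant functional on $\cK\otimes N\otimes N_3$ is the same as a $P(1)$-intertwining map, and so as an intertwining operator, of type $\binom{N_3'}{\cK\;N}$ \cite[Proposition 4.8]{HLZ}. Its image is $C_1$-cofinite by \cite{Mi}, so it lies in $\cO_c$ by \cite{CJORY}. Such functionals thus correspond to homomorphisms $\cK\boxtimes N\to N_3'$.

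Take $N_3=Q_1/(\mathsf h-h_0)^dQ_1$ with $d$ large. Since $T_0(N)$ has finite length, we obtain a natural isomorphism
\[
T_0(N)\cong H_0(\fn_1,\cK\boxtimes N)_{[h_0]}.
\]
The functor $\cK\boxtimes\bullet$ is exact by Theorem \ref{thm:MS}. The functor $H_0(\fn_1,\bullet)_{[h_0]}$ is exact on $\cO_c$ by \eqref{eqn:no_min}. So $T_0$ is exact on $\cO_c$.

Finally let $N$ be minimal with resolution $P_\bullet$, and write $0\to J_{k+1}\to P_k\to J_k\to 0$, where $J_0=N$. The projection to a Verma summand $\cV$ of $P_k$ embeds $J_{k+1}$ in $\cV$. Choose a Verma submodule $\cV'\subset J_{k+1}$ so deep that $T_0(\cV')=0$. Then $\cV/\cV'\in\cO_c$, and so
\[
T_0(J_{k+1})=T_0(J_{k+1}/\cV')\longrightarrow T_0(\cV/\cV')=T_0(\cV)
\]
is injective. Hence $T_0(J_{k+1})\to T_0(P_k)$ is injective, and $T_{k+1}(N)\cong T_1(J_k)=0$.
\end{proof}

\begin{Theorem}\label{thm:three}
All triples with $X=\PP^1$ and $|S|=3$ are good.
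\end{Theorem}
\begin{proof}
Let $\FF$ be the output complex at $\infty$ for the inputs $\cL=\cL_{h_{r,s}}$ at $1$ and a minimal module $N$ at $0$. Let $P$ be the output complex at $1$ for the inputs $N$ at $0$ and $Q_1$ at $\infty$. Both are minimal by Proposition \ref{prop:minimal_complex}. By \eqref{eqn:multiplicity} and \eqref{eqn:output},
\[
m^k:=\Hom(\cL_{h_0},H^k(\FF))\cong H^k(\fa,(\cL\otimes N\otimes Q_1)^*)_{[h_0]}\cong\Ext^k(\cL,P)_{[h_0]}.
\]
So \eqref{eqn:LES} gives an exact sequence
\[
\cdots\longrightarrow m^{k-2}\xrightarrow{\ u_1\ }m^k\longrightarrow T_k(N)^*\longrightarrow m^{k-1}\longrightarrow\cdots,
\]
where $u_1$ is the Virasoro class at the point $1$. By Proposition \ref{prop:flat}, $m^1=0$ and $u_1:m^{k-2}\to m^k$ is bijective for $k\geq 2$.

This holds for every minimal $h_0$, so $H^*(\FF)=\CC[u_1]\otimes\LL$. The same result at central charge $0$ gives $H^*(\FF_0)=\CC[u_1]$. The map $\theta$ is an isomorphism on $H^0$ and commutes with $u_1$, so it is a quasi-isomorphism. Now apply Proposition \ref{prop:theta}.
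\end{proof}

\section{Main results in arbitrary genus}\label{sec:main}

\subsection{Sewing}

Let $(\tilde X,S)$ be a marked curve with a minimal module $M$ and two outputs $x_+,x_-$, with coordinates $z,w$. Put $\tilde\fa=\fa_{S\cup\{x_\pm\}}$, $R=\CC[[\varepsilon]]$, $R_j=R/\varepsilon^j$, and $K=\CC((\varepsilon))$.

We use the standard smoothing $\cX\to\operatorname{Spec}R$ of the curve obtained by identifying $x_+$ with $x_-$; see \cite{TUY, DGT}. It has local equation $zw=\varepsilon$ at the node, and modulo each $\varepsilon^j$ it is constant away from the node. Its generic fiber $\cX_K$ is smooth. Let $\fa_R$ be the Lie algebra of sections of $\omega_{\cX/R}^{-1}$ on $\cX\setminus S$.

Near the node, the sections of $\omega_{\cX/R}^{-1}$ are the fields $f(z,w)(z\partial_z-w\partial_w)$. Modulo $\varepsilon^j$, they form the subalgebra $\fp_j\subset(\fw\oplus\fw)\otimes R_j$ topologically spanned over $R_j$ by
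\[
L_m^+-\varepsilon^mL_{-m}^-\quad(m\geq 0),\qquad L_m^--\varepsilon^mL_{-m}^+\quad(m\geq 1).
\]
The sum of the two Virasoro cocycles vanishes on $\fp_j$. So we can induce the trivial $\fp_j$-module $R_j$ to an $R_j$-linear module $U_j\in\cC_c^{\{x_\pm\}}$, with generator $1$. Let $U_j^0$ be the same module at central charge $0$. (A gluing formula for chiral homology in a similar spirit appears in \cite{Na}.)

By construction, $\fa_R/\varepsilon^j=(\tilde\fa\otimes R_j)\cap\fp_j$. Also $\tilde\fa\otimes R_j+\fp_j=(\fw\oplus\fw)\otimes R_j$, since this holds modulo $\varepsilon$, as $\tilde X\setminus S$ is affine. The subspace $M\otimes R_j1\subset M\otimes U_j$ is stable under $\fa_R/\varepsilon^j$. These actions are compatible and define an action of $\fa_R$ on $M\otimes R$. Over $K$ it is the usual action, by the uniqueness of $\nu$. By \eqref{eqn:Shapiro} over $R_j$,
\begin{equation}\label{eqn:node}
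H_*(\fa_R/\varepsilon^j,M\otimes R_j)\cong H_*(\tilde\fa,M\otimes U_j),\qquad H_*(\fa_R/\varepsilon^j,R_j)\cong H_*(\tilde\fa,U_j^0).
\end{equation}

For a minimal weight $h$, let $\Omega_{h,m}\in\cL_h\otimes\cL_h$ be dual to the Shapovalov form at level $m$. The sewing element $\Omega_h=\sum_m\varepsilon^m\Omega_{h,m}$ is killed by $\fp_j$ modulo $\varepsilon^j$. It therefore defines an $R_j$-linear homomorphism
\[
\chi_h:U_j\longrightarrow U_j^0\otimes(\cL_h\otimes\cL_h),\qquad 1\longmapsto 1\otimes\Omega_h,
\]
and an $\fa_R$-homomorphism
\[
\Phi:M\otimes R\longrightarrow\BB\otimes R,\qquad a\longmapsto([a\otimes\Omega_h])_h,\qquad\BB=\bigoplus_{h\text{ minimal}}(M\otimes\cL_h\otimes\cL_h)_{\tilde\fa}.
\]
Here $\fa_R$ acts trivially on $\BB\otimes R$.

\begin{Proposition}\label{prop:sewing}
Suppose $(\tilde X,S\cup\{x_\pm\},M\otimes N)$ is good for all minimal $N$. Then $\Phi$ induces an isomorphism $H_*(\fa_K,M\otimes K)\cong\BB\otimes H_*(\fa_K,K)$, where $\fa_K=\Vect(\cX_K\setminus S)$.
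\end{Proposition}
\begin{proof}
Let $Z$ be the cone of the map of Chevalley--Eilenberg complexes over $R$ induced by $\Phi$. Its terms are flat, and its homology modules are finitely generated by Proposition \ref{prop:finite}. By the universal coefficient theorem, $Z\otimes K$ is acyclic if and only if, for each $k$, the dimension of $H_k(Z/\varepsilon^j)$ is bounded as $j\to\infty$.

Call a sequence of graded linear maps, indexed by $j$, an \emph{almost isomorphism} if in each degree its kernels and cokernels have bounded dimension. The five lemma holds for almost isomorphisms. For a minimal complex $P$ at central charge $0$ and a finite sum $\LL'$ of minimal modules at central charge $c$, define
\begin{gather*}
s_j(P,\LL'):\bigoplus_h\Ext^*(U_j^0,P)\otimes\Hom(\cL_h\otimes\cL_h,\LL')\longrightarrow\Ext^*(U_j,P\otimes\LL'),\\
\alpha\otimes f\longmapsto(\alpha\otimes f)\circ\chi_h.
\end{gather*}

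Let $\FF$, $\FF_0$, $\LL$ belong to $\tilde X$ with outputs $x_\pm$, so that $\BB^*=\bigoplus_h\Hom(\cL_h\otimes\cL_h,\LL)$. Under \eqref{eqn:node}, the map induced by $\Phi$ comes from the $\tilde\fa$-homomorphism $M\otimes U_j\to U_j^0\otimes\BB$ given by the $\chi_h$. Indeed, this homomorphism restricts to $\Phi$ on $M\otimes R_j1$. By \eqref{eqn:theta}, its dual on homology is $\theta\circ s_j(\FF_0,\LL)$. The map $\theta$ is a quasi-isomorphism by Proposition \ref{prop:theta}. We conclude that
\begin{equation}\label{eqn:criterion}
Z\otimes K\text{ is acyclic}\quad\Longleftrightarrow\quad s_j(\FF_0,\LL)\text{ is an almost isomorphism.}
\end{equation}

We first use \eqref{eqn:criterion} from left to right. Take $\tilde X=\PP^1\sqcup\PP^1$, with minimal inputs $\cL_{h_1}$ and $\cL_{h_2}$ at the two points $\infty$ and outputs at the two points $0$. The hypothesis holds by Corollary \ref{cor:two}. By the proof of Lemma \ref{lem:Ext}, $\FF_0\simeq\CC$ and $\LL=\cL_{h_1}\otimes\cL_{h_2}$.

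The generic fiber is now a projective line with two punctures, and Corollary \ref{cor:two} applies to it after extension of scalars. Its space of coinvariants and the space $\BB$ both have dimension $\delta_{h_1,h_2}$. If $h_1=h_2$, then $\Phi$ is non-zero modulo $\varepsilon$. So $Z\otimes K$ is acyclic, and $s_j(\CC,\cL_{h_1}\otimes\cL_{h_2})$ is an almost isomorphism.

By additivity in $\LL'$ and d\'evissage in $P$, every $s_j(P,\LL')$ is an almost isomorphism. Here the truncation of $P$ needed in a given degree does not depend on $j$. Now use \eqref{eqn:criterion} from right to left for the given $\tilde X$.
\end{proof}

\begin{Theorem}\label{thm:minimal}
Every triple $(X,S,M)$ with $M$ minimal is good. Hence Theorem \ref{thm:main}(1) holds.
\end{Theorem}
\begin{proof}
We may assume $X$ is connected, and we induct on $(g,n)$ in lexicographic order. The cases $g=0$, $n\leq 3$ are Corollary \ref{cor:two} and Theorem \ref{thm:three}. If $g=0$ and $n\geq 4$, let $\tilde X$ consist of two lines carrying $2$ and $n-2$ of the inputs, with one output on each. If $g\geq 1$, let $\tilde X$ be connected of genus $g-1$. In both cases Proposition \ref{prop:sewing} applies by induction.

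In degree $0$, that proposition identifies $\BB\otimes K$ with the coinvariants on $\cX_K$. So the generic fiber is good over $K$, and therefore over an algebraic closure $\bar K$. The field $\bar K$ is abstractly isomorphic to $\CC$, and minimal modules are defined over $\mathbb Q$. So some complex curve of genus $g$ with the module $M$ is good. By Proposition \ref{prop:constant}, all of them are. The Poincar\'e series follows from \eqref{eqn:HK}.
\end{proof}

\begin{Corollary}\label{cor:jets}
Let $M$ be minimal, and let $\fb\subset\fa_S$ consist of the vector fields with trivial $1$-jets at the points of a finite set $Y\subset X\setminus S$. Then $H_*(\fb,M)\cong M_\fb\otimes H_*(\fb,\CC)$ as graded vector spaces.
\end{Corollary}
\begin{proof}
By Theorem \ref{thm:minimal} and Proposition \ref{prop:theta}, $H^*(\fb,M^*)=\Ext^*(Q_1^Y,\FF_0\otimes\LL)$. Consider the spectral sequence with $E_2^{a,a'}=H_a(\fn_1^Y,\LL)^*\otimes H^{a'}(\FF_0)$. Its differentials commute with the operators $\mathsf h_y$ for $y\in Y$. A joint eigenvalue $(k_y)$ occurs only in the column $a=\sum_y\ell(k_y)$, so the spectral sequence degenerates.

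The Poincar\'e series of $H_*(\fb,M)$ is therefore the product of three factors: the length of $\LL$, the series $\big(\frac{1+v}{1-v}\big)^{|Y|}$, and the Poincar\'e series of $\FF_0$. The first factor is $\dim M_\fb$. By the case $c=0$, the other two together give the Poincar\'e series of $H_*(\fb,\CC)$.
\end{proof}

\subsection{Arbitrary simple modules}

We return to the notation of Theorem \ref{thm:main}.

\begin{Theorem}\label{thm:BWB}
Suppose some $h_x$ is minimal. Then $H_k(\fa,N)\cong H_{k-\ell}(\fa,\bar N)$ if all $h_x$ are bulk weights, and $H_*(\fa,N)=0$ otherwise.
\end{Theorem}
\begin{proof}
Use one point with a minimal weight as the input and all other points as outputs. The output complex is minimal, so by \eqref{eqn:output}, a minimal equivalence at the outputs induces an isomorphism on homology. By Theorem \ref{thm:two}(1), the maps $\phi_h:\cL_h\to\cL_{\bar h}[\ell(h)]$ are minimal equivalences, and so is $\cL_h\to 0$ when $h$ is not a bulk weight.
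\end{proof}

When no weight is minimal, we again replace simple modules by Kac modules. The next lemma rests on the property of singular vectors which determines the cofinite dimensions of Kac modules in \cite[Section 3.2]{MS}.

\begin{Lemma}\label{lem:Kac_acyclic}
Let $g\geq 2$. Suppose each $N_x$ is a Verma module, or the quotient of one by the submodule generated by a singular vector. Then $H_k(\fa,\bigotimes_xN_x)=0$ for $k>0$.
\end{Lemma}
\begin{proof}
A singular vector of level $m$ contains $L_{-1}^m$ with non-zero coefficient. So the quotient by it is generated over $U(\fn_2)$ by the $L_{-1}^iv_h$ with $i<m$. Comparing characters shows that it is free on these vectors. Verma modules are also free over $U(\fn_2)$.

Filter $\fa$ by the order of poles along $S$. Since $g\geq 2$, every non-zero element of $\fa$ has a pole, so $\gr\fa\subset\fn_2^S$. Thus $\bigotimes_xN_x$ is free over $U(\gr\fa)$, and the spectral sequence of the filtration gives the result.
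\end{proof}

\begin{Lemma}\label{lem:classes}
If $S=\{x_1,\ldots,x_n\}$, then $\sum_iu_{x_i}=0$ in $H^2(\fa)$, and $u_{x_1},\ldots,u_{x_{n-1}}$ are linearly independent.
\end{Lemma}
\begin{proof}
The relation holds because the sum of the Virasoro cocycles is a coboundary. For $i<n$, restrict to $\fa_{\{x_i,x_n\}}$. This kills $u_{x_j}$ for $j\neq i,n$, because the Virasoro cocycle vanishes on $\fw_{-1}$. To see that $u_{x_i}$ survives, apply \eqref{eqn:LES} at central charge $0$, with input $x_n$ and output $x_i$. There $\Ext^1(\cK_{1,1},P)=H^1(\fa_{\{x_n\}},\CC)=0$, so $u$ is injective on $\Ext^0(\CC,P)$.
\end{proof}

\begin{Theorem}\label{thm:nonminimal}
If $g\geq 2$ and no $h_x$ is minimal, then $H_k(\fa,N)$ for $k\geq 1$ is as stated in Theorem \ref{thm:main}(3).
\end{Theorem}
\begin{proof}
Let $h_x$ be a bulk weight and put $\ell_x=\ell(h_x)\geq 1$. Composing $\ell_x$ of the classes $\kappa$ from \eqref{eqn:Kac} gives a morphism $\psi_x$ in
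\[
\cL_{\bar h_x}[-\ell_x]\xrightarrow{\ \psi_x\ }\cL_{h_x}\xrightarrow{\ \phi_{h_x}\ }\cL_{\bar h_x}[\ell_x].
\]
By Theorem \ref{thm:two}(2), the composite is a non-zero multiple of $u^{\ell_x}$. The cone of $\psi_x$ is an iterated extension of Kac modules placed in cohomological degrees $0,\ldots,\ell_x-1$.

Using mapping cylinders, represent these two morphisms by inclusions of bounded complexes $D_x\subset D'_x\subset D''_x$. If $h_x$ is not a bulk weight, take $D_x=0$ and $D'_x=\cL_{h_x}$. Define subcomplexes $J'$ and, when all weights are bulk, $J''$ by the exact sequences
\[
0\to J'\to\bigotimes_xD'_x\to\bigotimes_xD'_x/D_x\to 0,\qquad 0\to J''\to\bigotimes_xD''_x\to\bigotimes_xD''_x/D_x\to 0.
\]
By Lemma \ref{lem:Kac_acyclic}, the complex $\bigotimes_xD'_x/D_x$ has no homology in positive degrees. Hence $H_k(\fa,N)\cong H_k(\fa,J')$ for $k\geq 1$.

The complex $J'$ has a finite filtration with subquotients $\bigotimes_{x\in T}D_x\otimes\bigotimes_{y\notin T}D'_y/D_y$, where $\emptyset\neq T\subseteq S$. The same is true of $J''$, with $D''_y$ in place of $D'_y$. Each non-zero subquotient has shifted minimal modules at the points of $T$. So we can argue as in Theorem \ref{thm:BWB}, with inputs $T$. If some $h_y$ is not a bulk weight, then $H_*(\fa,J')=0$. Otherwise each $D'_y/D_y\to D''_y/D_y$ is a minimal equivalence, and $H_*(\fa,J')\cong H_*(\fa,J'')$.

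If $n=1$, then $J''\simeq\bar N[-\ell]$ and we are done. So let $n\geq 2$, and write $u_i$ and $\ell_i$ for $u_{x_i}$ and $\ell_{x_i}$. By Theorem \ref{thm:minimal}, \eqref{eqn:HK}, and Lemma \ref{lem:classes}, the cohomology $H^*(\fa,\bar N^*)$ is free over $\CC[u_1,\ldots,u_{n-1}]$. The generators form a graded space $A$ with Poincar\'e series
\[
P_A=\frac{b\,(1+v^3)}{(1-v^2)^{2g}}.
\]

We compute the cohomology $H$ of $\fa$ with coefficients in the dual of $\bigotimes_xD''_x/D_x$ by taking the cones of the maps $u_i^{\ell_i}$ one at a time. At each step, the cokernel contributes with degrees shifted by $1-\ell_i$, and the kernel contributes with degrees shifted by $\ell_i$. The first $n-1$ maps are injective. They produce $A\otimes B$, where
\[
B=\bigotimes_{i<n}\CC[u_i]/(u_i^{\ell_i}),
\]
graded symmetrically about $0$. Thus $B$ is the tensor product of the simple $\mathfrak{sl}_2$-modules of dimensions $\ell_1,\ldots,\ell_{n-1}$, graded by weight, and $-u_n=u_1+\cdots+u_{n-1}$ is the raising operator.

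Consider a simple summand of $B$ with highest weight $d'$. On it, the cokernel of $u_n^{\ell_n}$ consists of the lowest $\min(d'+1,\ell_n)$ weights, and the kernel consists of the same number of highest weights. After the shifts, these lie in degrees $-d$ and $d+1$, where $d=d'+\ell_n-1,\,d'+\ell_n-3,\ldots$ runs over the highest weights in the Clebsch--Gordan formula. So $H$ has Poincar\'e series $P_A\sum_d\mu_d(v^{-d}+v^{d+1})$.

The map $H^k\to H^{k-\ell}(\fa,\bar N^*)$ induced by $\bigotimes_xD''_x\to\bigotimes_xD''_x/D_x$ has image in the kernel of $u_1^{\ell_1}$, which is zero. The sequence defining $J''$ therefore gives exact sequences
\[
0\longrightarrow H^{k-\ell}(\fa,\bar N^*)\longrightarrow H_k(\fa,J'')^*\longrightarrow H^{k+1}\longrightarrow 0.
\]
Adding dimensions gives the formula in Theorem \ref{thm:main}(3).
\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}

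We have computed the homology of vector fields on any punctured curve with coefficients in modules of any Virasoro minimal model. In genus at least $2$, we have also computed it in all positive degrees for every tensor product of simple highest-weight modules at central charge $c_{p,q}$. The answers involve only conformal blocks, the Gelfand--Fuks cohomology of the curve, and tensor product multiplicities for $\mathfrak{sl}_2$.

When no factor is minimal, Theorem \ref{thm:main} does not cover degree $0$ or curves of genus $0$ and $1$. The obstruction in low genus is that regular vector fields exist, so Lemma \ref{lem:Kac_acyclic} fails. Another natural case is central charge $26-c_{p,q}$, where the embedding diagrams of Verma modules are reversed.

The Virasoro-specific input to the proof consists of the resolutions $P_\bullet(h)$, the formulas \eqref{eqn:symbol} and \eqref{eqn:norm}, and the rigidity of Kac modules. It would be interesting to find out whether the same method computes the homology of superconformal vector fields with coefficients in the $N=1$ minimal models.

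\begin{thebibliography}{CJORY}

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, \emph{Chiral Algebras}, Amer. Math. Soc. Colloq. Publ. \textbf{51}, 2004.

\bibitem[BFM]{BFM} A. Beilinson, B. Feigin and B. Mazur, Notes on conformal field theory, manuscript, 1991.

\bibitem[BPZ]{BPZ} A. Belavin, A. Polyakov and A. Zamolodchikov, Infinite conformal symmetry in two-dimensional quantum field theory, \emph{Nuclear Phys. B} \textbf{241} (1984), 333--380.

\bibitem[BNW]{BNW} B. Boe, D. Nakano and E. Wiesner, Category $\mathcal O$ for the Virasoro algebra: cohomology and Koszulity, \emph{Pacific J. Math.} \textbf{234} (2008), 1--21.

\bibitem[CJORY]{CJORY} T. Creutzig, C. Jiang, F. Orosz Hunziker, D. Ridout and J. Yang, Tensor categories arising from the Virasoro algebra, \emph{Adv. Math.} \textbf{380} (2021), 107601.

\bibitem[DGT]{DGT} C. Damiolini, A. Gibney and N. Tarasca, On factorization and vector bundles of conformal blocks from vertex algebras, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{57} (2024).

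\bibitem[DM]{DM} P. Deligne and D. Mumford, The irreducibility of the space of curves of given genus, \emph{Publ. Math. IH\'ES} \textbf{36} (1969), 75--109.

\bibitem[EH]{EH} J. van Ekeren and R. Heluani, The first chiral homology group, arXiv:2103.06322.

\bibitem[Fe]{Fe} B. Feigin, Conformal field theory and cohomologies of the Lie algebra of holomorphic vector fields on a complex curve, \emph{Proceedings of the International Congress of Mathematicians (Kyoto, 1990)}, 71--85.

\bibitem[FFr]{FFr} B. Feigin and E. Frenkel, Coinvariants of nilpotent subalgebras of the Virasoro algebra and partition identities, arXiv:hep-th/9301039.

\bibitem[FF1]{FF1} B. Feigin and D. Fuchs, Representations of the Virasoro algebra, in \emph{Representation of Lie Groups and Related Topics}, Gordon and Breach, 1990, 465--554.

\bibitem[FF2]{FF2} B. Feigin and D. Fuchs, Cohomology of some nilpotent subalgebras of the Virasoro and Kac--Moody Lie algebras, \emph{J. Geom. Phys.} \textbf{5} (1988), 209--235.

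\bibitem[Fu]{Fu} D. Fuks, \emph{Cohomology of Infinite-Dimensional Lie Algebras}, Consultants Bureau, 1986.

\bibitem[HK]{HK} B. Hennion and M. Kapranov, Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras, \emph{J. Amer. Math. Soc.} \textbf{36} (2023); arXiv:1811.05032.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, III: Intertwining maps and tensor product bifunctors, arXiv:1012.4197.

\bibitem[IK]{IK} K. Iohara and Y. Koga, \emph{Representation Theory of the Virasoro Algebra}, Springer, 2011.

\bibitem[Ka]{Ka} N. Kawazumi, On the complex analytic Gel'fand--Fuks cohomology of open Riemann surfaces, \emph{Ann. Inst. Fourier} \textbf{43} (1993), 655--712.

\bibitem[Ke]{Ke} A. Kent, Projections of Virasoro singular vectors, \emph{Phys. Lett. B} \textbf{278} (1992), 443--448.

\bibitem[MS]{MS} R. McRae and V. Sopin, Fusion and (non)-rigidity of Virasoro Kac modules in logarithmic minimal models at $(p,q)$-central charge, \emph{Phys. Scr.} \textbf{99} (2024).

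\bibitem[Mi]{Mi} M. Miyamoto, $C_1$-cofiniteness and fusion products for vertex operator algebras, in \emph{Conformal Field Theories and Tensor Categories}, Springer, 2014, 271--279.

\bibitem[MRR]{MRR} A. Morin-Duchesne, J. Rasmussen and D. Ridout, Boundary algebras and Kac modules for logarithmic minimal models, \emph{Nuclear Phys. B} \textbf{899} (2015), 677--769.

\bibitem[Na]{Na} E. Nafcha, Nodal degeneration of chiral algebras I: Global structure and gluing formula, arXiv:2603.30037.

\bibitem[Te1]{Te1} C. Teleman, Lie algebra cohomology and the fusion rules, \emph{Comm. Math. Phys.} \textbf{173} (1995), 265--311.

\bibitem[Te2]{Te2} C. Teleman, Verlinde factorization and Lie algebra cohomology, \emph{Invent. Math.} \textbf{126} (1996), 249--263.

\bibitem[Te3]{Te3} C. Teleman, Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve, \emph{Invent. Math.} \textbf{134} (1998), 1--57.

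\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, \emph{Adv. Stud. Pure Math.} \textbf{19} (1989), 459--566.

\bibitem[Ya]{Ya} S. Yanagida, Norm of logarithmic primary of Virasoro algebra, \emph{Lett. Math. Phys.} \textbf{98} (2011); arXiv:1010.0528.

\bibitem[Za]{Za} Al. Zamolodchikov, Higher equations of motion in Liouville field theory, \emph{Internat. J. Modern Phys. A} \textbf{19} (2004), suppl. 2, 510--523.

\end{thebibliography}

\end{document}
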